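\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath,mathrsfs,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\sW}{\mathscr{W}}
\newcommand{\sV}{\mathscr{V}}
\newcommand{\sN}{\mathscr{N}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sK}{\mathscr{K}}
\newcommand{\sD}{\mathscr{D}}
\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbD}{\mathbb{D}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Adj}{\mathbf{Adj}}
\newcommand{\PrW}{\mathbf{Pr}_{\sW}}
\newcommand{\Alg}{\text{-}\mathrm{Alg}}
\newcommand{\bbAlg}{\text{-}\mathbb{A}\mathrm{lg}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Wk}{\mathrm{Wk}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\bx}{\mathbin{\square}}
\newcommand{\tl}{\mathbf{l}}
\newcommand{\tc}{\mathbf{c}}
\newcommand{\tm}{\mathbf{m}}
\newcommand{\lto}{\rightsquigarrow}
\renewcommand{\phi}{\varphi}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

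\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}

\title{Cosimplicial enrichment and limits\\ for lax and colax morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which limits lift to the algebras for a monad when the diagram may contain weak morphisms of several kinds at once, such as lax and colax ones. The algebras form a category enriched in cosimplicial objects, and we prove that limits with a given weight lift for all monads if and only if the weight is cartesian, in the sense of descent theory. This holds over any presentably symmetric monoidal base, and so for monads on 2-categories, bicategories and $(\infty,2)$-categories alike. For 2-monads, we show that every limit which lifts for diagrams of strict, pseudo, lax and colax morphisms can be built from limits of strict morphisms, colax-to-lax inserters and equifiers, and the splitting of one kind of idempotent. The last of these cannot be omitted. We also give a combinatorial criterion for free diagrams, and characterize the limits which lift when pseudo morphisms are taken as tight and lax ones as loose.
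\end{abstract}

\section{Introduction}

Categories with algebraic structure are the algebras for 2-monads. The functors which occur between them may preserve the structure strictly, up to isomorphism, or up to a comparison map in either direction, and a single construction often involves several of these kinds. For instance, let $f$ and $g$ be parallel monoidal functors, with $f$ colax and $g$ lax. Then the objects $x$ equipped with a map $fx\to gx$ form a monoidal category, by means of
\[ f(x\otimes y)\to fx\otimes fy\to gx\otimes gy\to g(x\otimes y). \]
Our subject is the general question behind this example. Given a diagram of algebras and weak morphisms of any kinds, which limits of the underlying diagram are again algebras, and what universal property do they then have?

A good deal is known when all the comparison maps point the same way.
\begin{itemize}
\item Products, inserters and equifiers lift for pseudo morphisms \cite{BKP}. Oplax limits, and certain inserters and equifiers, lift for lax ones \cite{Lack}. Szyld \cite{Sz1,Sz2} unified and extended these results.
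\item Lack and Shulman \cite{LS} combined the strict and the lax morphisms into one enriched category, as its \emph{tight} and \emph{loose} morphisms. They proved that the limits which lift to it for every 2-monad are exactly the \emph{rigged} ones.
\item For $\infty$-categories, Riehl and Verity \cite{RV1} and Ko \cite{Ko} showed that particular limits lift for particular structures, such as having limits of a given shape or being a cartesian fibration.
\end{itemize}
Lack and Shulman proposed several further problems: to use pseudo morphisms as the tight ones, to treat three kinds of morphism together, to work in bicategories, and, as a more radical step, to allow both lax and colax morphisms. They also pointed out the lack of a manageable generating class for the rigged limits. In the mixed case it is known that the comma object of a colax and a lax morphism is an algebra \cite{GP,nLab}, but even its universal property is recorded in \cite{nLab} as unclear. The difficulty is that a lax morphism cannot be composed with a colax one.

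We avoid this difficulty by not choosing any class of morphisms. For algebras $A$ and $B$ of a monad $T$ on $\sK$, every kind of weak morphism from $A$ to $B$ is defined in terms of the cosimplicial object
\[ [n]\mapsto \sK(T^nA,B), \]
so we take this whole object as the hom. The algebras then form a category enriched in cosimplicial objects. A diagram shape $\bbD$ is another such category, and it can prescribe any mixture of morphisms and of cells between them. A weighted limit has a universal property for all kinds of morphism at once.

Our main result, Theorem~\ref{thm:main}, says that limits with weight $\Phi$ lift for every monad if and only if the action maps
\[ \bbD^n\otimes_{\bbD^0}\Phi^0\to\Phi^n \]
are invertible. As for modules over a cosimplicial ring, we call such weights \textbf{cartesian}. It is moreover enough to test a single monad. Nothing in the proof is special to $\Cat$, and the theorem holds for monads enriched in any presentably symmetric monoidal $\infty$-category. In particular, colax-to-lax inserters, comma objects and equifiers of all dimensions lift for an arbitrary monad on an $(\infty,2)$-category (Corollary~\ref{cor:infty}).

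We then work out what this means for 2-monads, and for diagrams of strict, pseudo, lax and colax morphisms indexed, for example, by a double category. The limits which lift correspond to the coalgebras for an explicit comonad (Theorem~\ref{thm:mixed}). By Theorem~\ref{thm:generation}, all of them can be constructed from
\begin{itemize}
\item limits of strict morphisms;
\item inserters from a colax morphism to a lax one;
\item equifiers of compatible 2-cells from a colax morphism to a lax one; and
\item splittings of \emph{nuclei}, that is, of idempotents $\varepsilon$ on the underlying object of an algebra $(B,b)$ such that $\varepsilon.b.T\varepsilon=\varepsilon.b$.
\end{itemize}
This resembles the description of flexible limits in \cite{BKPS}, and it applies in particular to all rigged limits. A nucleus need not be a lax or colax morphism, so the list is not a generating class inside the framework of \cite{LS}; it is the larger framework which makes the splitting a limit. A finitely presented example shows that nuclei cannot be dropped (Proposition~\ref{prop:exotic}). For free diagrams of lax and colax morphisms they are not needed, and there we obtain a combinatorial criterion in the manner of Power and Robinson \cite{PR} (Theorem~\ref{thm:free}). Finally, Theorem~\ref{thm:pseudo} solves the problem with pseudo morphisms tight and lax morphisms loose, in its original form. The results of this paragraph are proved for strict 2-monads only.

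Several of our ingredients are due to others. The tensor product of cosimplicial objects is that of Batanin \cite{Bat} and McClure and Smith \cite{MS}. The resulting enrichment was used by Arone and Ching \cite[\S1]{AC}, for coalgebras over a topological comonad, to define derived mapping spaces. The description of lax morphisms by descent objects is standard; see \cite{LN}. In \S\ref{sec:mixed} we borrow two ideas from \cite{LS}: the use of a weak transformation classifier, and the use of its own coalgebras as a test case.

\section{Preliminaries}

\subsection{Bases and modules}\label{sec:bases}

Throughout, $\sW$ is a presentably symmetric monoidal $\infty$-category. Any locally presentable symmetric monoidal closed category is an example, and we then call $\sW$ \textbf{ordinary}. We usually drop the prefix $\infty$, and write $\Map$ for mapping spaces; in the ordinary case these are hom-sets. The cases of most interest are the 1-category $\Cat$, the $(2,1)$-category $\Cat_{(2,1)}$ of categories, and $\Cat_\infty$. The corresponding enriched categories are 2-categories, bicategories and $(\infty,2)$-categories.

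We use the following standard facts; see \cite{Kelly} for the classical theory, and \cite[\S6]{Hinich}, \cite{Heine} and \cite[\S7.3.2]{HA} in general. Let $\sV$ be presentably monoidal, not necessarily symmetric. Let $\bbD$ be a small $\sV$-category and $\sM$ a presentable left $\sV$-module.
\begin{itemize}
\item $\sM$ is a $\sV$-category, with $\Map(v\cdot A,B)\simeq\Map(v,\sM(A,B))$. The $\sV$-functors $\bbD\to\sM$ are the left $\bbD$-modules in $\sM$. They form a presentable category $[\bbD,\sM]$ with pointwise limits and colimits, and evaluation at $c$ has left adjoint $A\mapsto\bbD(c,-)\cdot A$.
\item A lax linear functor between modules, lying over a monoidal functor between bases, takes left modules to left modules. The right adjoint of a cocontinuous linear functor is lax linear, and the adjunction passes to left $\bbD$-modules.
\item For $\Phi\in[\bbD,\sV]$ and $G\in[\bbD,\sM]$, the weighted limit $\{\Phi,G\}$ exists, and $\Map(A,\{\Phi,G\})\simeq\Map(\Phi\cdot A,G)$.
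\end{itemize}
We write $\PrW$ for the $(\infty,2)$-category of presentable $\sW$-modules and cocontinuous linear functors.

\subsection{The free adjunction}\label{sec:adj}

Let $\Delta_+$ be the category of ordinals $[n]$ with $n\ge-1$, monoidal under the join $\star$. Let $\Delta_t$ consist of the $[n]$ with $n\ge0$ and the maps preserving top elements. Thus $\Delta_t$ is generated by all the cosimplicial operators except the last cofaces, and $[0]$ is both initial and terminal in it. The inclusion $\Delta_t\to\Delta_+$ has left adjoint $-\star[0]$.

Let $\Adj$ be the free 2-category on an adjunction $F\dashv U$, with $F\colon k\to m$ \cite{SS}. Then
\[ \Adj(k,k)\cong\Delta_+,\qquad \mathsf A:=\Adj(m,m)\cong\Delta_+\op,\qquad \mathsf B:=\Adj(k,m)\cong\Delta_t\op, \]
where $[n]$ corresponds to $(UF)^{n+1}$, $(FU)^{n+1}$ and $(FU)^nF$ respectively. The monoidal category $\mathsf A$ acts on $\mathsf B$ by composition, and $-\circ F\colon\mathsf A\to\mathsf B$ is the opposite of $-\star[0]$. Every adjunction in an $(\infty,2)$-category extends to a functor out of $\Adj$ \cite{RV2}.

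\subsection{Lax and colax morphisms}\label{sec:squares}

Let $T$ be a 2-monad. We denote the structure map of an algebra $A$ by $a$, and so on. A \textbf{lax morphism} $g\colon A\to B$ carries a 2-cell $\bar g\colon b.Tg\to g.a$, and a \textbf{colax morphism} $f\colon A\to B$ carries a 2-cell $\bar f\colon f.a\to b.Tf$, subject to the usual two axioms. They are \textbf{pseudo} or \textbf{strict} when this 2-cell is invertible or an identity. A morphism between the underlying objects, with no structure, will be called \textbf{bare}.

Suppose that $g\colon A\to B$ and $h\colon C\to D$ are lax, and that $f\colon A\to C$ and $k\colon B\to D$ are colax. A 2-cell $\alpha\colon kg\to hf$ is a \textbf{$T$-square} if the two composites
\begin{equation}\label{eq:hex}
\begin{gathered}
k.b.Tg\xrightarrow{\bar g}k.g.a\xrightarrow{\alpha}h.f.a\xrightarrow{\bar f}h.c.Tf,\\
k.b.Tg\xrightarrow{\bar k}d.Tk.Tg\xrightarrow{T\alpha}d.Th.Tf\xrightarrow{\bar h}h.c.Tf
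\end{gathered}
\end{equation}
are equal. The $T$-squares are closed under pasting, and so form a double category \cite{GP,Shu}. When $f$ and $g$ are identities, we say that $\alpha$ is a \textbf{compatible} 2-cell from the colax morphism $k$ to the lax morphism $h$. If either $k$ or $h$ is pseudo, this just means that $\alpha$ is a $T$-transformation.

\section{Enriched category theory over $\sV$}

\subsection{The monoidal category $\sV$}

Give $\sV_+=\Fun(\Delta_+,\sW)$, the category of $\sW$-valued presheaves on $\mathsf A$, the Day convolution product. Let $\sV\subseteq\sV_+$ consist of those $X$ for which $X^{-1}$ is the limit of $X|_\Delta$. This subcategory is reflective, and we identify it with $\Fun(\Delta,\sW)$.

The two internal homs from the representable at $[n]$ into $X$ are $X([n]\star-)$ and $X(-\star[n])$. For $n\ge0$ these are split, and so lie in $\sV$. Since $\sV$ is closed under limits and $\sW$-powers, it follows that all internal homs into an object of $\sV$ lie in $\sV$. The reflection is therefore monoidal \cite[2.2.1.9]{HA}. We write $\bx$ for the induced product on $\sV$. Its unit $I$ is constant at the unit of $\sW$. If all hom-objects of a $\sV_+$-module lie in $\sV$, then the maps inverted by the reflection act invertibly on it, so it is a $\sV$-module.

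Evaluation at $[0]$ is a monoidal functor $\sV\to\sW$, since it is the colimit functor, induced by $\mathsf A\to1$. So every $\sV$-category $\bbD$ has an underlying $\sW$-category $\bbD^0$, and every weight $\Phi\in[\bbD,\sV]$ has an underlying weight $\Phi^0\in[\bbD^0,\sW]$.

For ordinary $\sW$ this is the product of \cite{Bat} and \cite[\S2]{MS}. A map $X\bx Y\to Z$ then amounts to a family of multiplications $X^p\otimes Y^q\to Z^{p+q}$ satisfying $(d^{p+1}x)y=x(d^0y)$ and
\begin{equation}\label{eq:cup}
d^i(xy)=\begin{cases}(d^ix)y& i\le p\\ x(d^{i-p}y)& i>p,\end{cases}
\qquad
\sigma^i(xy)=\begin{cases}(\sigma^ix)y& i<p\\ x(\sigma^{i-p}y)& i\ge p.\end{cases}
\end{equation}

\subsection{$\sV$-categories of algebras}\label{sec:algebras}

Suppose first that $T$ is a monad in $\PrW$ on $\sK$, with category of algebras $\sM$ and adjunction $F\dashv U$. By \S\ref{sec:adj}, $\mathsf A$ acts on $\sM$, so $\sM$ is a $\sV_+$-module. In degree $n$, its hom-object from $A$ to $B$ is the $\sW$-valued hom from $(FU)^{n+1}A$ to $B$. This lies in $\sV$, because $A$ is the colimit of its bar resolution. Thus $\sM$ is a $\sV$-module. We write $T\bbAlg$ for the resulting $\sV$-category, so that
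\begin{equation}\label{eq:hom}
T\bbAlg(A,B)^n\simeq\sK(T^nA,B)\qquad(n\ge0).
\end{equation}
For ordinary $\sW$, the composite of $u\colon T^pB\to C$ and $v\colon T^qA\to B$ is $u.T^pv$. The outer cofaces are $d^0v=b.Tv$ and $d^{q+1}v=v.T^qa$, and the other operators come from the multiplication and unit of $T$. This is dual to the enrichment in \cite{AC}.

\begin{eg}\label{eg:cone}
Taking $\sW$-valued presheaves on $\Adj(k,-)$ gives an adjunction in $\PrW$ between $\Fun(\Delta_+\op,\sW)$ and
\[ \sN:=\Fun(\Delta_t,\sW). \]
The right adjoint is restriction along a functor which is surjective on objects, so the adjunction is monadic. The monad forms the cone on an augmented simplicial object, and we call it the \textbf{cone monad}. In particular $\sN$ is a $\sV$-module, through the action of $\mathsf A$ on $\mathsf B$.
\end{eg}

For $v\in\sV$, write $v^t\in\sN$ for its restriction to $\Delta_t$. The constant object $I^t$ is represented by $F\in\mathsf B$. So $v\mapsto v\cdot I^t$ is left Kan extension along $-\star[0]$, which is restriction along its right adjoint. Hence
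\[ v\cdot I^t\simeq v^t. \]
Evaluation $\sN\to\sW$ at $[0]$ is again the colimit functor, and so is linear over $\sV\to\sW$.

Returning to the monad $T$, the $\mathsf A$-equivariant functor $\mathsf B\times\sK\to\sM$ extends to a cocontinuous $\sV$-linear functor
\[ R\colon\sN\otimes_{\sW}\sK\simeq\Fun(\Delta_t,\sK)\to\sM. \]
Let $Z$ be its right adjoint. Since $R$ takes the constant diagram at $X$ to $FX$, we have $(ZA)^0\simeq UA$. This makes $U$ lax linear over $\sV\to\sW$. Consequently a diagram $G\colon\bbD\to T\bbAlg$ has an \textbf{underlying diagram} $UG\colon\bbD^0\to\sK$, and a $\Phi$-weighted cone over $G$ has an underlying $\Phi^0$-weighted cone over $UG$. For ordinary $\sW$ these are just the parts in degree zero.

Now let $T$ be any $\sW$-monad on a small $\sW$-category $\sK$. It extends to a monad in $\PrW$ on the presheaf category of $\sK$, and we define $T\bbAlg$ to consist of those algebras whose underlying presheaf is representable. An inclusion of a full subcategory closed under $T$ induces a morphism of adjunctions, and hence a $\sV$-functor compatible with underlying diagrams. This is fully faithful by \eqref{eq:hom}. So for large $\sK$ we can define $T\bbAlg$ as the union over the small such subcategories. For the same reason, this agrees with the first definition when both apply.

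\subsection{Weak morphisms}\label{sec:types}

For $P\in\sV$, a \textbf{morphism of type $P$} in a $\sV$-category $\bbA$ is a map $P\to\bbA(A,B)$. Those of type $I$ are called \textbf{strict}; in $T\bbAlg$ they are the usual morphisms of algebras. When $\sW$ is $\Cat$, $\Cat_{(2,1)}$ or $\Cat_\infty$, put
\[ \tc^n=[n],\qquad \tl^n=[n]\op,\qquad \tm^n=[n]\star[n]\op. \]

Take $\sW=\Cat$. A map $\tl\to X$ consists of $g\in X^0$ and $\bar g\colon d^0g\to d^1g$ with $\sigma^0\bar g=1$ and $d^1\bar g=d^2\bar g.d^0\bar g$. So the morphisms of type $\tl$ in $T\bbAlg$ are the lax ones. Dually, those of type $\tc$ are the colax ones. An extension of $(f,g)\colon\tc+\tl\to X$ to $\tm$ is an arrow $\alpha\colon f\to g$ of $X^0$ with $d^1\alpha=\bar g.d^0\alpha.\bar f$, which in $T\bbAlg$ is a compatible 2-cell.

For $\Cat_{(2,1)}$, maps out of $\tl$ give the lax descent objects which describe lax morphisms of pseudoalgebras \cite{LN}. For $\Cat_\infty$, we take $\tl$, $\tc$ and $\tm$ as the definitions of lax morphism, colax morphism and compatible 2-cell.

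\subsection{$\sV$-weighted limits}

The category $[\bbD,\sV]$ is a right $\sV$-module, and this makes $[\bbD,\sV]\op$ a $\sV$-category. The limit of $G\colon\bbD\to\bbA$ weighted by $\Phi$ is defined, as usual, by a cone inducing equivalences
\begin{equation}\label{eq:limit}
\bbA(A,\{\Phi,G\})\simeq[\bbD,\sV](\Phi,\bbA(A,G-))
\end{equation}
in $\sV$. Thus morphisms $A\to\{\Phi,G\}$ of any type $P$ correspond to module maps $\Phi\bx P\to\bbA(A,G-)$.

\begin{defn}
We say that $\Phi$-weighted limits \textbf{lift} for $T$ if, for every $G\colon\bbD\to T\bbAlg$ such that $\{\Phi^0,UG\}$ exists in $\sK$, the limit $\{\Phi,G\}$ exists and its underlying cone is a limit cone.
\end{defn}

In this situation every cone whose underlying cone is a limit is itself a limit, since $U$ is conservative on strict morphisms.

\section{Cartesian limits lift}

\subsection{Cartesian weights}

Fix a small $\sV$-category $\bbD$.

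\begin{lem}\label{lem:lambda}
The functor $(-)^0\colon[\bbD,\sN]\to[\bbD^0,\sW]$ has a fully faithful left adjoint $\lambda$, which takes $\bbD^0(c,-)$ to $\bbD(c,-)^t$. The image of $\lambda$ is closed under colimits and $\sW$-copowers.
\end{lem}
\begin{proof}
Limits, colimits, powers and copowers are pointwise on both sides, so $(-)^0$ preserves them. It therefore has a left adjoint $\lambda$, which preserves colimits and copowers. Both $\lambda\bbD^0(c,-)$ and $\bbD(c,-)\cdot I^t$ corepresent $X\mapsto X(c)^0$, so they agree, and the unit is invertible at $\bbD^0(c,-)$. The representables generate $[\bbD^0,\sW]$ under colimits and copowers, so the unit is always invertible. The last claim follows.
\end{proof}

By the lemma, $\Psi\mapsto(\lambda\Psi)^n$ is given by tensoring with a $\bbD^0$-bimodule whose values are the $\bbD(c,d)^n$. We write it as $\bbD^n\otimes_{\bbD^0}\Psi$.

\begin{defn}
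A weight $\Phi\in[\bbD,\sV]$ is \textbf{cartesian} if $\Phi^t$ lies in the image of $\lambda$. Equivalently, the components $\bbD^n\otimes_{\bbD^0}\Phi^0\to\Phi^n$ of the counit $\lambda\Phi^0\to\Phi^t$ are invertible for all $n\ge0$.
\end{defn}

For ordinary $\sW$ these components are simply the multiplications. By the Yoneda lemma, $\Phi$ is cartesian if and only if
\begin{equation}\label{eq:test}
(-)^0\colon\Map(\Phi^t,H)\to\Map(\Phi^0,H^0)
\end{equation}
is invertible for every $H\in[\bbD,\sN]$.

\subsection{Lifting of limits}

Let $T$ be a monad in $\PrW$, with the notation of \S\ref{sec:algebras}. For $X\in\sK$, let $R_X=R(-\otimes X)\colon\sN\to\sM$. This is $\sV$-linear and cocontinuous, and its right adjoint is $Z_X=\sK(X,Z-)$.

\begin{lem}\label{lem:key}
For any weight $\Phi$ and any $G\colon\bbD\to T\bbAlg$, the comparison map
\[ \Map(X,U\{\Phi,G\})\to\Map(X,\{\Phi^0,UG\}) \]
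is equivalent to the map \eqref{eq:test} for $H=Z_XG$.
\end{lem}
\begin{proof}
Evaluation at $[0]$ commutes with $-\otimes X$ as a linear functor. The mate of this equivalence is lax linear, and it is invertible because $\sK(X,-)$ is applied degreewise. So $(Z_XG)^0\simeq\sK(X,UG)$ as $\bbD^0$-modules, and the two maps have the same codomain.

Put $L=\{\Phi,G\}$. By linearity $R_X(\Phi^t)\simeq\Phi\cdot R_X(I^t)\simeq\Phi\cdot FX$, and hence
\[ \Map(X,UL)\simeq\Map(FX,L)\simeq\Map(\Phi\cdot FX,G)\simeq\Map(\Phi^t,Z_XG). \]
Regard a map $x\colon X\to UL$ as a map $I^t\to Z_XL$. The equivalence takes it to the composite
\[ \Phi\cdot I^t\xrightarrow{\Phi\cdot x}\Phi\cdot Z_XL\to Z_X(\Phi\cdot L)\to Z_XG. \]
In degree zero this is the underlying cone of $L$, restricted along $x$. That is by definition the image of $x$ under the comparison map.
\end{proof}

\begin{thm}\label{thm:main}
For a weight $\Phi$ on a small $\sV$-category $\bbD$, the following are equivalent.
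\begin{enumerate}
\item $\Phi$ is cartesian.
\item $\Phi$-weighted limits lift for every $\sW$-monad.
\item $\Phi$-weighted limits lift for the cone monad.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose (i). If $T$ is a monad in $\PrW$, then $\{\Phi,G\}$ exists, and Lemma~\ref{lem:key} shows that $U\{\Phi,G\}\to\{\Phi^0,UG\}$ is invertible. If $\sK$ is small, apply this to its presheaf category. The Yoneda embedding preserves $\{\Phi^0,UG\}$, so the limit algebra has a representable underlying presheaf and lies in $T\bbAlg$. If $\sK$ is large, construct the limit over a small full subcategory which is closed under $T$ and contains the diagram and $\{\Phi^0,UG\}$. It remains a limit over every larger such subcategory, since its underlying cone does. This proves (ii).

Clearly (ii) implies (iii). Suppose (iii). The $\sV$-module of algebras for the cone monad is $\sN$, so every $H\in[\bbD,\sN]$ is a diagram of algebras. Let $X$ be the presheaf represented by the identity in $\Adj(k,k)$. The equivariant functor $\mathsf B\to\sN$ given by acting on $X$ is the Yoneda embedding. Thus $R_X$, and with it $Z_X$, is the identity. By Lemma~\ref{lem:key} the map \eqref{eq:test} is invertible for every $H$, so $\Phi$ is cartesian.
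\end{proof}

\subsection{Examples of weights}\label{sec:examples}

\subsubsection{Tight limits}
A $\sW$-category and a weight on it can be regarded as constant cosimplicial ones. The resulting weight is a $\sW$-weighted colimit of representables, so it is cartesian by Lemma~\ref{lem:lambda}. Diagrams of this shape consist of strict morphisms. Following \cite{LS}, we call these limits \textbf{tight}.

\subsubsection{Mixed inserters and equifiers}
Call a map $j\colon P\to P'$ in $\sV$ \textbf{cartesian} if $P^n+_{P^0}P'^0\to P'^n$ is invertible for all $n$, the pushout being taken along the top vertex $[0]\to[n]$.

\begin{lem}
If $\Phi$ and $j$ are cartesian, then so is the pushout of $\bbD(b,-)\bx j$ along any map $\bbD(b,-)\bx P\to\Phi$.
\end{lem}
\begin{proof}
By assumption $j^t$ is a pushout of $j^0\otimes I^t$. So $(\bbD(b,-)\bx j)^t\simeq\bbD(b,-)\cdot j^t$ is a pushout of $j^0\otimes\bbD(b,-)^t$. Thus the new weight, restricted to $\Delta_t$, is a pushout of three objects in the image of $\lambda$.
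\end{proof}

Let $\bbD$ be free on a morphism $a\to b$ of type $P$, and take $\Phi=\bbD(a,-)$. We obtain a cartesian weight with values $I$ and $P'$. Its limit $L\to A$ is the universal strict morphism along which a given morphism $A\to B$ of type $P$ extends to one of type $P'$.

Now let $\sW$ be $\Cat$, $\Cat_{(2,1)}$ or $\Cat_\infty$. The inclusion $\tc+\tl\to\tm$ is cartesian, because the chain $[n]\star[n]\op$ is obtained from its two halves by adjoining one arrow between the two copies of $n$. We call the corresponding limit a \textbf{mixed inserter}. The codiagonal $P'+_PP'\to P'$ of a cartesian map is cartesian, by the pasting law for pushouts. The first codiagonal of $\tc+\tl\to\tm$ gives the \textbf{mixed equifier} of two compatible 2-cells, and the iterated codiagonals give its higher analogues. Applying the lemma to a sum of two representables gives comma objects. Hence:

\begin{cor}\label{cor:infty}
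For every monad on a 2-category, a bicategory or an $(\infty,2)$-category, inserters and comma objects from a colax to a lax morphism lift, and so do mixed equifiers of all dimensions.\qed
\end{cor}

Here is the universal property in elementary terms, for a 2-monad. Let $f,g\colon A\to B$ be colax and lax, with inserter $\pi\colon L\to A$, $\alpha\colon f\pi\to g\pi$. The structure $\ell$ on $L$ is the one making $\pi$ strict and $\alpha$ compatible. Let $(X,x)$ be an algebra and $h\colon X\to L$ a bare morphism, and put $u=\pi h$. A 2-cell $\ell.Th\to h.x$ is a 2-cell $\bar u\colon a.Tu\to u.x$ with $g\bar u.(\alpha.\ell.Th)=(\alpha.h.x).f\bar u$, and this equation is an instance of \eqref{eq:hex}. So a lax morphism into $L$ is a lax morphism $u$ into $A$ together with a $T$-square $f.u\to(gu).1$. Dually, a colax morphism into $L$ is a colax $u$ together with a $T$-square $(fu).1\to g.u$.

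\subsubsection{Splittings of nuclei}
Let $\sW=\Cat$. A \textbf{nucleus} on an object of a $\sV$-category is an endomorphism $\varepsilon$ of degree zero with $\varepsilon\varepsilon=\varepsilon$ and $(d^1\varepsilon)\varepsilon=d^1\varepsilon$. In $T\bbAlg$ it is a bare idempotent on an algebra $B$ with $\varepsilon.b.T\varepsilon=\varepsilon.b$. The name is borrowed from the theory of quantales.

Let $\bbD$ be the one-object $\sV$-category generated by a nucleus. Let $\Phi\subseteq\bbD(*,*)$ consist of the objects and arrows $x$ with $x\varepsilon=x$. By \eqref{eq:cup} this is a submodule; for the last coface, use $d^{n+1}(x\varepsilon)=x(d^1\varepsilon)$. The map $x\mapsto x\varepsilon$ exhibits $\Phi^t$ as a retract of $\bbD(*,*)^t$, so $\Phi$ is cartesian.

The underlying limit is a splitting $\varepsilon=ir$, $ri=1$. Compatibility of the limit cone with $d^1$ says that $i.\ell=\varepsilon.b.Ti$, so the lifted structure is $\ell=r.b.Ti$.

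\section{Diagrams of lax and colax morphisms}\label{sec:mixed}

From now on $\sW=\Cat$. In this section we describe diagrams of the four usual kinds of morphism without reference to $\sV$, and then identify the corresponding shapes and their cartesian weights.

\subsection{Patterns and weak transformations}\label{sec:patterns}

\begin{defn}
A \textbf{pattern} consists of
\begin{itemize}
\item a small 2-category $\sD$;
\item small categories $\mathsf L$ and $\mathsf C$ with identity-on-objects functors to $\sD$, some of whose arrows may be declared pseudo or strict; and
\item a set of \textbf{squares}, each given by $g,h\in\mathsf L$ and $f,k\in\mathsf C$ and a 2-cell $\alpha\colon kg\to hf$ of $\sD$.
\end{itemize}
A \textbf{diagram} of this pattern, for a 2-monad $T$ on $\sK$, is a 2-functor $G\colon\sD\to\sK$ with an algebra structure $a_d$ on each $Gd$, and with functorial choices of lax structures on the arrows of $\mathsf L$ and colax structures on those of $\mathsf C$. These are required to be pseudo or strict where so declared, and each square must become a $T$-square.
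\end{defn}

A double category gives a pattern, with $\sD$ the 2-category which it presents. Its diagrams are the double functors into the double category of \S\ref{sec:squares}. An enhanced 2-category in the sense of \cite{LS} also gives a pattern: take $\mathsf L$ to consist of all 1-cells, $\mathsf C$ to be discrete, all 2-cells as squares, and the tight arrows as strict.

Fix a pattern. A \textbf{weak transformation} $\theta\colon F\lto G$ between 2-functors $\sD\to\sK$ consists of 1-cells $\theta_d\colon Fd\to Gd$ and 2-cells
\[ \theta_g\colon\theta_d.Fg\to Gg.\theta_c\quad(g\in\mathsf L(c,d)),\qquad
\theta_f\colon Gf.\theta_c\to\theta_d.Ff\quad(f\in\mathsf C(c,d)). \]
These are to be functorial in $g$ and $f$, and invertible or identities where so declared. For the remaining axiom, abbreviate $Gw.\theta.Fu$ to $w|u$. The 2-cells are then moves $|g\to g|$ and $f|\to|f$ of the bar. For each square we require the \textbf{hexagon} equation
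\[ \bigl(k|g\to kg|\xrightarrow{\alpha}hf|\to h|f\bigr)=\bigl(k|g\to|kg\xrightarrow{\alpha}|hf\to h|f\bigr). \]
Modifications are defined as usual.

Weak transformations compose by pasting. Indeed, write two bars for a composite. By interchange and the hexagon for one factor or the other, each side of the hexagon for the composite equals
\begin{equation}\label{eq:middle}
k||g\to|kg|\xrightarrow{\alpha}|hf|\to h||f.
\end{equation}
We obtain a 2-category $\Wk(\sD,\sK)$, on which $T$ induces a 2-monad. Comparing with \eqref{eq:hex}, we see that its algebras $TG\lto G$ are exactly the diagrams.

\subsection{The weak transformation classifier}

For $\Psi,X\colon\sD\to\Cat$, the category $\Wk(\sD,\Cat)(\Psi,X)$ is built by limits from the categories $[\Psi c,Xd]$, 2-naturally in $\Psi$ and $X$. It is therefore representable in $X$, and takes colimits in $\Psi$ to limits. So the inclusion $[\sD,\Cat]\to\Wk(\sD,\Cat)$ has a left adjoint, and the induced 2-comonad $Q$ on $[\sD,\Cat]$ is cocontinuous. Write $p\colon\Psi\lto Q\Psi$ for the universal weak transformation. The counit $q$ and comultiplication $\delta$ are determined by $qp=1$ and $\delta p=pp$.

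Let $S$ be $Q$, regarded as a 2-monad on $[\sD,\Cat]\op$, so that $S$-algebras are $Q$-coalgebras. Each representable $Y_c=\sD(c,-)$ is a coalgebra, through the element $p_c:=p(1_c)$. We define the \textbf{shape} $\bbD$ of the pattern to be the full sub-$\sV$-category of $S\bbAlg$ on the $Y_c$. Each coalgebra $(\Psi,s)$ gives a weight $\Psi^\bullet=S\bbAlg(\Psi,Y_-)$ on $\bbD$. By \eqref{eq:hom},
\[ \bbD(c,d)^n=(Q^nY_c)(d),\qquad \Psi^n=Q^n\Psi. \]
In particular $\bbD^0=\sD$. Since $Q$ is cocontinuous, multiplication gives isomorphisms $\bbD^n\otimes_\sD X\cong Q^nX$ for all $X$. Hence $\Psi^\bullet$ is cartesian, and $\bbD^n$ is the $n$-th tensor power of the $\sD$-bimodule $\bbD^1$.

\begin{prop}\label{prop:shape}
The $\sV$-functors $\bbD\to T\bbAlg$ are in bijection with the diagrams of the given pattern. The cartesian weights on $\bbD$ are, up to isomorphism, exactly the $\Psi^\bullet$ for $Q$-coalgebras $\Psi$.
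\end{prop}
\begin{proof}
By the Yoneda lemma, applied to the 1-cell and the 2-cell components, a weak transformation $\theta\colon F\lto G$ amounts to a family of weak transformations $Y_c\lto\sK(Fc,G-)$ which is 2-natural in $c$. It therefore amounts to a bimodule map $\hat\theta\colon\bbD^1(c,d)\to\sK(Fc,Gd)$, and $\hat\theta(p_c)=\theta_c$. Since $\delta p=pp$, a composite $\theta'\theta$ corresponds to $\delta$ followed by $\hat\theta'\otimes\hat\theta$ and composition in $\sK$. The identity of $G$ corresponds to $q$ followed by the action of $G$.

A $\sV$-functor consists of algebras $(Gd,a_d)$ and multiplicative maps $\bbD(c,d)^n\to\sK(T^nGc,Gd)$ which commute with the cosimplicial operators. As $\bbD^n$ is a tensor power, a multiplicative family is freely determined by a 2-functor $G$ and a bimodule map in degree one, that is, by $G$ and a weak transformation $\theta\colon TG\lto G$. By \eqref{eq:cup}, the outer cofaces of $\bbD$ are multiplication by the $p_c$, while each other operator applies $\delta$ or $q$ to one tensor factor. Compatibility with these three says, respectively, that $\theta_c=a_c$, that $\theta$ is associative, and that $\theta$ is unital. This proves the first claim.

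Let $\Phi$ be cartesian and $\Psi=\Phi^0$, so that $\Phi^n\cong Q^n\Psi$. The coface $s=d^1\colon\Psi\to Q\Psi$ is 2-natural by \eqref{eq:cup}. Again by \eqref{eq:cup}, every cosimplicial operator acts on $ux$, for $u\in\bbD^n$ and $x\in\Psi$, through $u$, except the last coface, which gives $u\,s(x)$. The identities $\sigma^0d^1=1$ and $d^1d^1=d^2d^1$ now say that $s$ is a coalgebra structure, and $\Phi\cong\Psi^\bullet$.
\end{proof}

We call the diagram corresponding to the inclusion $\bbD\to S\bbAlg$ \textbf{tautological}. Its underlying 2-functor is the Yoneda embedding, whose $\Psi$-weighted limit in $[\sD,\Cat]\op$ is $\Psi$.

The lifted algebra structure can be read off as follows. For a cone $h\colon\Psi\to\sK(A,G-)$, let $h^\sharp\colon Q\Psi\to\sK(TA,G-)$ classify the weak transformation $x\mapsto a_d.Th_x$. If $\pi$ is the limit cone of $L=\{\Psi,UG\}$, then $\pi^\sharp$ is the degree one part of the lifted cone. Compatibility with $d^1$ therefore gives
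\begin{equation}\label{eq:ell}
\pi_x.\ell=\pi^\sharp(sx)
\end{equation}
for all objects and arrows $x$ of $\Psi$. For the pattern of an enhanced 2-category, $Q$ is the relative oplax transformation classifier of \cite[\S4.2]{LS}, and \eqref{eq:ell} is the formula of \cite[\S5.3]{LS}. The same holds for colax and pseudo morphisms. So every rigged limit of algebras is a limit with cartesian weight.

\begin{thm}\label{thm:mixed}
For a pattern and a 2-functor $\Psi\colon\sD\to\Cat$, the following are equivalent.
\begin{enumerate}
\item For every 2-monad $T$ on a complete 2-category and every diagram $G$ of the pattern, the object $\{\Psi,UG\}$ admits some $T$-algebra structure.
\item $\Psi$ admits a $Q$-coalgebra structure.
\item $\Psi$ underlies a weight on $\bbD$ whose limits lift for every 2-monad.
\end{enumerate}
\end{thm}
\begin{proof}
Applying (i) to the tautological diagram gives (ii). Applying Theorem~\ref{thm:main} to $\Psi^\bullet$ shows that (ii) implies (iii). Finally, (iii) implies (i) by Proposition~\ref{prop:shape}.
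\end{proof}

\section{On cartesian weights}

\subsection{Generation}

We begin with the cofree coalgebras, whose limits are the mixed analogues of oplax limits.

\begin{lem}\label{lem:cofree}
For any $\Psi\colon\sD\to\Cat$, the coalgebra $(Q\Psi,\delta)$ can be constructed in $S\bbAlg$ from the $Y_d$ by tight limits, mixed inserters and mixed equifiers.
\end{lem}
\begin{proof}
Let $G$ be any diagram, for a 2-monad $T$ on a complete $\sK$. We construct an algebra $B$ with a universal weak transformation $\pi\colon\Psi\lto\sK(B,G-)$. A family of inserters or equifiers can be formed in one step, by taking the product of the codomains.

Start with the tight limit $\prod_d\Psi d\pitchfork Gd$. It has a strict projection $\pi_x$ for each object $x$ of $\Psi$, and a $T$-transformation for each arrow. For $g\in\mathsf L$ and $f\in\mathsf C$, insert 2-cells
\[ \pi_{gx}\to Gg.\pi_x\qquad\text{and}\qquad Gf.\pi_x\to\pi_{fx}. \]
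If the arrow is declared pseudo, insert a 2-cell in the opposite direction as well. All of these are mixed inserters. If the arrow is declared strict, the inserted 2-cell is a $T$-transformation between strict morphisms, and we make it an identity by a tight limit.

It remains to impose naturality in $x$, functoriality, the inverse laws, and the hexagons. The first three are equations between $T$-transformations, either of lax morphisms with a pseudo source or of colax morphisms with a pseudo target. So they are imposed by mixed equifiers. The hexagon equates two 2-cells from the colax morphism $Gk.\pi_{gx}$ to the lax morphism $Gh.\pi_{fx}$, namely
\begin{gather*}
Gk.\pi_{gx}\to Gk.Gg.\pi_x\to Gh.Gf.\pi_x\to Gh.\pi_{fx},\\
Gk.\pi_{gx}\to\pi_{kgx}\to\pi_{hfx}\to Gh.\pi_{fx}.
\end{gather*}
Each is a pasting of $T$-squares, and so is compatible, the projections being strict. This equation too is imposed by a mixed equifier.

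The resulting algebra $(B,b)$ has underlying object $\{Q\Psi,UG\}$. The projections are strict and the 2-cells are compatible, and this says precisely that $\pi.b$ is the composite weak transformation
\[ \Psi\overset{\pi}{\lto}\sK(B,G-)\xrightarrow{T}\sK(TB,TG-)\lto\sK(TB,G-). \]
For the tautological diagram we have $B=Q\Psi$ and $\pi=p$, while the last two arrows compose to $p\colon Q\Psi\lto QQ\Psi$. So $bp=pp$, and $b=\delta$.
\end{proof}

\begin{lem}\label{lem:preserve}
The $\sV$-functor $(-)^\bullet\colon S\bbAlg\to[\bbD,\sV]\op$ preserves all limits with cartesian weights.
\end{lem}
\begin{proof}
Let $\Theta$ be a cartesian weight on $\bbE$, and let $X\colon\bbE\to S\bbAlg$ have limit $L$. By Theorem~\ref{thm:main}, the 2-functor underlying $L$ is the colimit $\Theta^0*UX$. The limit of $X^\bullet$ in $[\bbD,\sV]\op$ is $X^\bullet\otimes_\bbE\Theta$, whose restriction to $\Delta_t$ is $X^\bullet\otimes_\bbE\Theta^t\cong X^\bullet\otimes_\bbE\lambda\Theta^0$.

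The 2-functor $X^\bullet\otimes_\bbE\lambda(-)$ is cocontinuous, and takes the representable at $i$ to $(X_i^\bullet)^t$. So in degree $n$ the comparison map is the canonical map $\Theta^0*Q^nUX\to Q^n(\Theta^0*UX)$. This is invertible since $Q$ is cocontinuous.
\end{proof}

\begin{thm}\label{thm:generation}
Let $\Phi$ be a weight on the shape of a pattern whose limits lift for every 2-monad. Then any $\sV$-category with tight limits, mixed inserters, mixed equifiers and splittings of nuclei has $\Phi$-weighted limits, and any $\sV$-functor preserving these four preserves $\Phi$-weighted limits. A single nucleus suffices, split at the last step.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:shape}, $\Phi=\Psi^\bullet$ for a coalgebra $(\Psi,s)$. Write $(L,\ell)$ and $(B,b)$ for $(\Psi,s)$ and $(Q\Psi,\delta)$ regarded as $S$-algebras. Then $s$ is a strict morphism $r\colon B\to L$, and $q$ is a bare morphism $i\colon L\to B$ with $ri=1$. The idempotent $\varepsilon=ir$ is a nucleus, since
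\[ \varepsilon.b.S\varepsilon=i.\ell.S(rir)=i.\ell.Sr=\varepsilon.b. \]
Its splitting has structure $r.b.Si=\ell$, and so is $L$. By Lemmas~\ref{lem:cofree} and~\ref{lem:preserve}, $\Phi$ is therefore constructed in $[\bbD,\sV]\op$ from the representables in the manner stated.

For $G\colon\bbD\to\bbA$, equation \eqref{eq:limit} exhibits $\{-,G\}$ as a partial right adjoint to $A\mapsto\bbA(A,G-)$. It is defined on representables. If it is defined on a diagram of weights, and $\bbA$ has the limit of the image of that diagram, then it is defined on the limit of the weights and has that value. So $\{\Phi,G\}$ is constructed from the $Gd$ by the same sequence of limits, and both claims follow.
\end{proof}

For the pattern of an enhanced 2-category, the inserters and equifiers in Lemma~\ref{lem:cofree} are rigged. Thus, over a complete $\sK$, every rigged limit of algebras is obtained from tight limits, rigged inserters and rigged equifiers by splitting one nucleus.

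\subsection{Free patterns}

If no arrow of the pattern is declared strict, then the construction of $Q\Psi$ identifies no objects. The objects of $Q\Psi(d)$ are then the pairs $(w,x)=w\,p(x)$, with $w\colon c\to d$ and $x\in\Psi c$. Call an object $e$ of a coalgebra \textbf{primitive} if $se=pe$; equivalently, it is strict as a morphism $\Psi\to Y_c$ of $S$-algebras.

\begin{lem}\label{lem:primitive}
If no arrow is declared strict, then every object of a $Q$-coalgebra is uniquely of the form $we$ with $e$ primitive.
\end{lem}
\begin{proof}
If $sx=(w,e)$, then $x=we$ by the counit law. Coassociativity gives $(w,se)=(w,pe)$, so $e$ is primitive. Conversely, if $x=we$ with $e$ primitive, then $sx=(w,e)$.
\end{proof}

A graph with each edge labelled lax or colax generates a \textbf{free pattern}. Here $\sD$, $\mathsf L$ and $\mathsf C$ are the free categories on all edges, the lax edges and the colax edges, and there are no squares or declarations. We write paths in the order of composition, so that the rightmost edge is applied first. A \textbf{cosieve embedding} is a fully faithful functor, injective on objects, whose image contains every arrow whose domain it contains. \textbf{Sieve embeddings} are dual. Both classes are closed under retracts.

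\begin{thm}\label{thm:free}
For a free pattern, $\Psi\colon\sD\to\Cat$ satisfies the conditions of Theorem~\ref{thm:mixed} if and only if
\begin{enumerate}
\item there is a set $E$ of objects of $\Psi$ such that every object is uniquely of the form $we$ with $e\in E$; and
\item $\Psi w$ is a cosieve embedding when the rightmost edge of $w$ is lax, and a sieve embedding when it is colax.
\end{enumerate}
The $Q$-coalgebra structure is then unique.
\end{thm}
\begin{proof}
The arrows of $Q\Psi$ are generated by those of $\Psi$, together with natural moves $(wf,x)\to(w,fx)$ for colax edges $f$ and $(w,gx)\to(wg,x)$ for lax edges $g$. A move of the first kind cannot follow one of the second. By naturality, all the arrows of $\Psi$ in a composite can be collected at the point where the two kinds meet. This gives normal forms
\[ Q\Psi\bigl((vf,x),(vg,y)\bigr)=\Psi(fx,gy)\qquad(f\in\mathsf C,\ g\in\mathsf L), \]
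and there are no arrows between other pairs of objects. Note that $v$ is the longest common left factor of $vf$ and $vg$. Distinct normal forms give distinct arrows, because the normal forms themselves constitute a 2-functor receiving a weak transformation from $\Psi$.

This description shows that $Q\Psi$ satisfies (ii). Indeed, every path $w$ acts by a full embedding. If the rightmost edge of $w$ is lax and $w$ is a left factor of $vf$, then it is a left factor of $v$, and so of $vg$; the colax case is dual. A coalgebra $\Psi$ is a retract of $Q\Psi$, so it satisfies (ii). It satisfies (i) by Lemma~\ref{lem:primitive}.

Conversely, assume (i) and (ii), and put $s(we)=(w,e)$. Given $\phi\colon we\to w'e'$, write $w=vf$ and $w'=vg$, with $v$ the longest common left factor. Suppose that $f$ contains a lax edge. Then $w$ has a left factor $u$, longer than $v$, whose rightmost edge is lax. By (ii), $w'e'$ is in the image of $\Psi u$. By (i), $u$ is then a left factor of $w'$, a contradiction. So $f\in\mathsf C$, and dually $g\in\mathsf L$.

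Since $\Psi v$ is fully faithful, $\phi=v\phi_0$ for a unique $\phi_0\colon fe\to ge'$. Let $s\phi\colon(w,e)\to(w',e')$ be the arrow with normal form $\phi_0$, so that $qs\phi=\phi$. All paths act faithfully on $\Psi$ and on $Q\Psi$, so the counits $Q\Psi\to\Psi$ and $QQ\Psi\to Q\Psi$ are faithful. It follows that $s$ is functorial, natural and coassociative, since these equations hold on objects and after applying the counits.

Finally, a set $E$ as in (i) must consist of the objects lying in the image of no edge. So $s$ is determined on objects, and hence on arrows.
\end{proof}

For example, the inserter from one edge to a different, parallel edge lifts exactly when the first is colax and the second lax.

The proof also shows that such a $\Psi$ is presented by $E$ and the arrows $fe\to ge'$. The relations specify identities, and composites of the forms $fe\to ge'\to gg'e''$ and $f'fe\to f'e'\to ge''$. By \eqref{eq:ell} the generating arrows give compatible 2-cells. So over a free pattern, products, mixed inserters and mixed equifiers suffice.

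\subsection{The need for nuclei}

One might expect the same to hold whenever the pattern involves no equations. It fails once there are squares.

Consider the pattern with one object, freely generated by a lax arrow $g$, a colax arrow $k$, and three squares
\[ \alpha\colon k\to gg,\qquad\beta\colon gg\to k,\qquad\chi\colon kg\to gk. \]
Put $\zeta=\beta g.g\alpha\colon gk\to kg$ and $\omega=\chi.\zeta\colon gk\to gk$. Let $\Psi$ be generated by an object $x$ and an arrow $\phi\colon gkx\to x$, subject to $\phi.\omega x=\phi$.

\begin{prop}\label{prop:exotic}
This $\Psi$ has a $Q$-coalgebra structure which cannot be constructed in $S\bbAlg$ from the representable by tight limits, mixed inserters and mixed equifiers. Hence nuclei cannot be omitted from Theorem~\ref{thm:generation}.
\end{prop}
\begin{proof}
For any weak transformation, define in bar notation
\begin{align*}
\gamma&=\bigl(g|k\xrightarrow{\alpha}g|gg\to gg|g\xrightarrow{\beta}k|g\bigr),\\
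\rho&=\bigl(gk|\to g|k\xrightarrow{\gamma}k|g\to|kg\xrightarrow{\chi}|gk\bigr).
\end{align*}
Let $\tau\colon k|g\to g|k$ be the common value of the hexagon for $\chi$. The hexagons for $\alpha$ and for $\beta$ give, respectively,
\[ \zeta|=\bigl(gk|\to g|k\xrightarrow{\gamma}k|g\to kg|\bigr),\qquad
|\zeta=\bigl(|gk\to g|k\xrightarrow{\gamma}k|g\to|kg\bigr). \]
Hence $\rho.(\omega|)=(|\omega).\rho$, since both sides are obtained from $\rho$ by replacing $\gamma$ with $\gamma\tau\gamma$. For a strict transformation, $\rho=\omega$.

For a composite $\theta'\theta$, expand $(||\omega).\rho_{\theta'\theta}$ in this way, and write its $\tau$ in the form \eqref{eq:middle}. The part up to $|gk|$ is $\rho_{\theta'}\theta$, by interchange and the $\alpha$-hexagon for $\theta$. The remainder is $\theta'\rho_\theta$, by interchange and the $\beta$-hexagon for $\theta'$. So
\[ (||\omega).\rho_{\theta'\theta}=\theta'\rho_\theta.\rho_{\theta'}\theta. \]

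Now put $sx=px$ and $s\phi=p\phi.\rho_p$, taking the component of $\rho_p$ at $x$. The identity $\rho.(\omega|)=(|\omega).\rho$ shows that $s$ respects the relation. We have $qs\phi=\phi.\omega x=\phi$, and
\[ (Qs)(s\phi)=pp\phi.p\rho_p.\rho_pp=pp(\phi.\omega x).\rho_{pp}=pp\phi.\rho_{pp}=\delta(s\phi). \]
So $s$ is a coalgebra structure.

The objects of a coalgebra $X$ are the bare morphisms from $X$ to the representable. Call an arrow $y\to z$ of $X$ \emph{basic} if it is compatible for some colax structure on $y$ and some lax structure on $z$. Call $X$ \emph{elementary} if its arrows are generated by the actions of the 2-cells of $\sD$ and the arrows $w\psi$ with $\psi$ basic. The representable is elementary.

Elementary coalgebras are closed in $S\bbAlg$ under products, equalizers of strict morphisms, mixed inserters and mixed equifiers, and hence under all tight limits. For these are colimits of 2-functors, whose coprojections are coalgebra maps and so preserve basic arrows. The only new generators are the components of an inserted 2-cell. By Lemma~\ref{lem:primitive} these have the form $w\psi$, with $\psi$ the component at a primitive object, and such a $\psi$ is basic.

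It remains to show that $\Psi$ is not elementary. Give $g$ degree $1$ and $k$ degree $2$. The 2-cells of $\sD$ preserve the degree of an object $ux$, and each $w\phi$ lowers it by $3$. So any factorization of $\phi$ has a factor going from degree $3$ to degree $0$. If $\Psi$ were elementary, there would thus be a basic arrow $ux\to x$ with $u$ of degree $3$. The word $u$ must contain $g$, and the colax structure on $ux$ would be an arrow $u|\to|u$ of $Q\Psi$ lying over an identity of $\Psi$.

Count occurrences of $\alpha$, $\beta$ and $\chi$, and give $\phi$ the value $\infty$. This defines an additive function on the arrows of $\Psi$ which vanishes only on identities. So an arrow of $Q\Psi$ lying over an identity consists of moves of the bar alone. But no move takes the bar leftwards past $g$, and we have a contradiction.
\end{proof}

\subsection{Pseudo and lax morphisms}

Finally, let $\sD$ be an enhanced 2-category: a small 2-category with a class of tight 1-cells, containing the identities and closed under composition. Let $\Psi\colon\sD\to\Cat$ come with a class of \textbf{tight objects}, stable under the tight 1-cells. This is a weight in the sense of \cite{LS}. We use the pattern in which all 1-cells are lax, all 2-cells are squares, and the tight 1-cells are declared \emph{pseudo}. Its diagrams are the 2-functors into the 2-category $T\Alg_l$ of lax morphisms which take tight 1-cells to pseudo morphisms.

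Say that $\Psi$ \textbf{lifts with pseudo projections} if the following holds for every 2-monad $T$ and every diagram $G$ such that $\{\Psi,UG\}$ exists. The limit $\{\Psi,G\}$ exists in $T\Alg_l$ and is preserved by $U$, and a lax morphism into it is pseudo if and only if its composites with the projections at tight objects are pseudo. By \cite[\S3.4]{LS}, this says that $\Psi$-weighted limits lift to the enhanced 2-category of pseudo and lax morphisms.

For $z=(w,x)$ in $Q\Psi(d)$, let $\kappa_z\colon pqz\to z$ be the component $p(wx)\to w\,p(x)$ of $p$. This is natural in $z$. On the generating arrows of $Q\Psi$, that is the naturality of $p_w$, the hexagon, and the functoriality of $p_w$ in $w$. Since $q\kappa=1$ and $\kappa p=1$, each component of $p$ is a fully faithful left adjoint of the corresponding component of $q$.

\begin{thm}\label{thm:pseudo}
The weight $\Psi$ lifts with pseudo projections if and only if
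\begin{enumerate}
\item it has a $Q$-coalgebra structure $s$ such that $\kappa_{sx}$ is invertible for every tight object $x$; and
\item every object of $\Psi$ is a retract of one of the form $wx$ with $x$ tight.
\end{enumerate}
\end{thm}
\begin{proof}
First let $s$ be any coalgebra structure, and give $L=\{\Psi,UG\}$ the structure \eqref{eq:ell}. Let $A$ be an algebra, and $h\colon A\to L$ a bare morphism, with cone $h_x=\pi_xh$. A 2-cell $n\colon\ell.Th\to h.a$ is a modification with components $n_x\colon h^\sharp(sx)\to h_x.a$. Put
\begin{equation}\label{eq:mn}
m_x=n_x.h^\sharp(\kappa_{sx})\colon a_d.Th_x\to h_x.a.
\end{equation}
The $m_x$ are natural in $x$. By the functoriality of $p$, $m_{wx}$ is the pasting of $m_x$ with the lax structure of $Gw$. In other words, $m$ is a modification of weak transformations.

Every such $m$ arises from a unique $n$. For existence, extend $m$ to a modification $\hat m$ between the classifying maps out of $Q\Psi$, and take $n=\hat ms$. Then \eqref{eq:mn} is the naturality of $\hat m$ at $\kappa_{sx}$. For uniqueness, note that $n_e=m_e$ for primitive $e$, and use Lemma~\ref{lem:primitive}.

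Taking $h$ and $n$ to be identities gives 2-cells $\bar\pi_x=\pi^\sharp(\kappa_{sx})$. For primitive $e$ this makes $\pi_e$ strict, and it gives $\pi_{we}$ the lax structure of $Gw.\pi_e$. So $\pi$ is a cone in $T\Alg_l$. In general, $m_x$ is the pasting of $\bar\pi_x$ with $n$. The strict morphisms $\pi_e$ are jointly faithful on 2-cells. Hence $n$ satisfies the axioms for a lax morphism if and only if all the $m_x$ do, and likewise the projections detect $T$-transformations. Thus $L$ is the limit of $G$ in $T\Alg_l$.

If (i) holds, then the projections at tight objects are pseudo. If also $m_x$ is invertible for all tight $x$, then so is each $n_{wx}$. Given (ii), every component of $n$ is a retract of one of these, and so $n$ is invertible. This proves sufficiency.

Conversely, suppose that $\Psi$ lifts with pseudo projections. The tautological diagram gives a coalgebra structure $s$ on $\Psi$. The lax structures on its projections form a modification $m_x\colon px\to sx$ with $qm_x=1$, invertible for tight $x$. By \eqref{eq:mn} we have $m_x=n_x.\kappa_{sx}$. For primitive $e$, the arrow $n_e=m_e\colon pe\to pe$ lies over an identity, and so is an identity since $p$ is fully faithful. Hence $n=1$, and (i) holds.

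For (ii), consider the 2-monad on $\Cat\times\Cat$ whose algebras are functors $A_0\to A_1$. Its lax morphisms are squares containing an arbitrary natural transformation. Given $X\colon\sD\to\Cat$, let $Gd$ be the identity functor of $Xd$. By the first part of the proof, the limit of $G$ is the identity functor of $[\sD,\Cat](\Psi,X)$. Any other limit is related to this one by an isomorphism in $T\Alg_l$, which is pseudo. An arrow of $[\sD,\Cat](\Psi,X)$ is a lax morphism from the terminal algebra to this limit. It follows that a modification between maps $\Psi\to X$ is invertible as soon as its components at tight objects are.

Take $X$ to be a right Kan extension from one object $d$. We find that a natural transformation between functors out of $\Psi d$ is invertible as soon as it is so at all $wx$ with $x$ tight. For $z\in\Psi d$, apply this to the inclusion into $\Psi d(z,-)$ of the subfunctor of arrows which factor through some such $wx$. The inclusion is invertible, so the identity of $z$ factors through some $wx$. This is (ii).
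\end{proof}

\begin{thebibliography}{BKPS89}

\bibitem[AC15]{AC} G.~Arone and M.~Ching. A classification of Taylor towers of functors of spaces and spectra. \emph{Adv. Math.} 272, 2015. arXiv:1209.5661.

\bibitem[Bat98]{Bat} M.~A. Batanin. Homotopy coherent category theory and $A_\infty$-structures in monoidal categories. \emph{J. Pure Appl. Algebra} 123, 1998.

\bibitem[BKP89]{BKP} R.~Blackwell, G.~M. Kelly, and A.~J. Power. Two-dimensional monad theory. \emph{J. Pure Appl. Algebra} 59, 1989.

\bibitem[BKPS89]{BKPS} G.~J. Bird, G.~M. Kelly, A.~J. Power, and R.~H. Street. Flexible limits for 2-categories. \emph{J. Pure Appl. Algebra} 61, 1989.

\bibitem[GP04]{GP} M.~Grandis and R.~Par\'e. Adjoint for double categories. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 45, 2004.

\bibitem[Hei24]{Heine} H.~Heine. The higher algebra of weighted colimits. arXiv:2406.08925.

\bibitem[Hin20]{Hinich} V.~Hinich. Yoneda lemma for enriched $\infty$-categories. \emph{Adv. Math.} 367, 2020. arXiv:1805.07635.

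\bibitem[Kel82]{Kelly} G.~M. Kelly. \emph{Basic concepts of enriched category theory}. Cambridge University Press, 1982.

\bibitem[Ko25]{Ko} J.~Ko. Limits of $(\infty,1)$-categories with structure and their lax morphisms. arXiv:2505.15598.

\bibitem[Lac05]{Lack} S.~Lack. Limits for lax morphisms. \emph{Appl. Categ. Structures} 13, 2005.

\bibitem[LN16]{LN} F.~Lucatelli Nunes. On lifting of biadjoints and lax algebras. arXiv:1607.03087.

\bibitem[LS12]{LS} S.~Lack and M.~Shulman. Enhanced 2-categories and limits for lax morphisms. \emph{Adv. Math.} 229, 2012. arXiv:1104.2111.

\bibitem[Lur17]{HA} J.~Lurie. \emph{Higher Algebra}. 2017.

\bibitem[MS04]{MS} J.~E. McClure and J.~H. Smith. Cosimplicial objects and little $n$-cubes, I. \emph{Amer. J. Math.} 126, 2004.

\bibitem[nLab]{nLab} nLab. Colax/lax comma object. \texttt{ncatlab.org}.

\bibitem[PR91]{PR} J.~Power and E.~Robinson. A characterization of pie limits. \emph{Math. Proc. Cambridge Philos. Soc.} 110, 1991.

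\bibitem[RV15]{RV1} E.~Riehl and D.~Verity. Completeness results for quasi-categories of algebras, homotopy limits, and related general constructions. \emph{Homology Homotopy Appl.} 17, 2015. arXiv:1401.6247.

\bibitem[RV16]{RV2} E.~Riehl and D.~Verity. Homotopy coherent adjunctions and the formal theory of monads. \emph{Adv. Math.} 286, 2016. arXiv:1310.8279.

\bibitem[Shu11]{Shu} M.~Shulman. Comparing composites of left and right derived functors. \emph{New York J. Math.} 17, 2011.

\bibitem[SS86]{SS} S.~Schanuel and R.~Street. The free adjunction. \emph{Cah. Topol. G\'eom. Diff\'er. Cat\'eg.} 27, 1986.

\bibitem[Szy17]{Sz1} M.~Szyld. A general limit lifting theorem for 2-dimensional monad theory. arXiv:1702.03303.

\bibitem[Szy18]{Sz2} M.~Szyld. Lifting PIE limits with strict projections. arXiv:1809.04712.

\end{thebibliography}
\end{document}
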